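\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\sc Correlation Structure and Limit Laws for the Local Optima of the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected number of local optima of the Sherrington--Kirkpatrick Hamiltonian has been known since 1980. In this paper we determine the limit law of the number itself: divided by its mean, it converges to an explicit lognormal variable. The same holds for the number of configurations in which every spin has stability at least $\kappa$, for each $\kappa\ge0$ below the existence threshold $\kappa^*\approx0.3513$. We identify the leading Wiener chaos components of these counts and deduce their correlation structure; the random norm of the couplings drops out exactly at $\kappa=0$. At the threshold the count is asymptotically mixed Poisson. The largest attainable stability is therefore $\kappa^*+O_{\P}(1/n)$, and its fluctuations are the sum of a Gumbel variable and an independent Gaussian.
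\end{abstract}

\section{Introduction}

A spin configuration is a local optimum, or metastable state, if no single spin flip lowers its energy. Counting these states is one of the oldest problems on the Sherrington--Kirkpatrick (SK) model. Their expected number for $n$ spins, of order $e^{0.1992n}$, was found in the physics literature \cite{TE,BM,DGGO}, and the exponent was derived rigorously in \cite{ADLO}. An expectation of exponential size need not describe a typical sample, and it says nothing about fluctuations. To our knowledge, the limit law of the number of local optima has remained open.

More recent work concerns configurations whose spins are stable with a margin $\kappa$. A threshold $\kappa^*\approx0.3513$ for their existence was predicted in \cite{BAKZ}. Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} established it for configurations in which all but $o(n)$ spins are stable. Minzer, Sah and Sawhney \cite{MSS} proved the corresponding result for bisections of the random graph $G(n,1/2)$ in which every vertex is stable. Both papers use second moments, as did \cite{GL}, and both rely on a computer to check a variational inequality. They locate the threshold up to an error $o(1)$. For the critical points of spherical pure $p$-spin models, concentration around the mean was proved in wide ranges of parameters in \cite{Sub,SZ21}; we shall see that it fails for the local optima of the SK model.

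Our approach comes from the geometry of random waves. There, a functional defined by a threshold is expanded in Wiener chaoses. The second chaos is carried by the random norm of the field, and it disappears at threshold zero; this is Berry's cancellation, see \cite{MPRW}. Cammarota, Maffucci, Marinucci and Rossi \cite{CMMR} write the leading chaos components of several functionals as polynomials in one common family of variables. From the coefficients they read off all correlations, before and after removing the norm, and they find \emph{resonant pairs} of thresholds at which the partial correlation is full.

The purpose of this paper is to carry out that programme for the SK model. The common variables are now the norm of the coupling matrix and its signed cycle counts. Infinitely many chaoses contribute, but their coefficients are generated by a single complex number, and they sum to a lognormal limit. This holds for all $0\le\kappa<\kappa^*$. We then obtain the limit law of the largest stability on the scale $1/n$. The variational inequality needed for this is proved by hand, up to and including $\kappa^*$.

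Two further ideas are borrowed. Showing that cycles account for the whole second moment is the small subgraph conditioning method \cite{RW,Jan}; signed cycles go back to \cite{ALR}, and versions of the method for dense models appear in \cite{Ban,ALS}. Producing a Poisson limit from a small amount of fresh randomness follows ideas of \cite{SZ17,SS}.

Precise statements require some notation, which we introduce next.

\section{Background and notation}

\subsection{The model}

Let $J_{ij}=J_{ji}$, $1\le i<j\le n$, be independent standard Gaussian variables. The energy of $\sigma\in\{\pm1\}^n$ is $-n^{-1/2}\sum_{i<j}J_{ij}\sigma_i\sigma_j$. Flipping spin $i$ raises it by $2h_i(\sigma)$, where
\[
h_i(\sigma)=\frac{\sigma_i}{\sqrt n}\sum_{j\ne i}J_{ij}\sigma_j .
\]
We study
\[
X_n(\kappa)=\#\{\sigma:\ \min_ih_i(\sigma)\ge\kappa\},\qquad K_n=\max_\sigma\min_ih_i(\sigma).
\]
Thus $X_n(0)$ is the number of local optima and $K_n$ is the largest stability. The count $X_n(\kappa)$ is even, because $h_i(-\sigma)=h_i(\sigma)$.

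\subsection{The constants}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. For $\kappa\in\R$, let $y$ be the unique solution of $\varphi(y)/\Phi(y)-y=\kappa$, and put
\[
\lambda=\frac{\varphi(y)}{\Phi(y)},\qquad t=\lambda^2,\qquad \eta=y\lambda,\qquad \omega=t+\eta,\qquad \Sigma(\kappa)=\log(2\Phi(y))-\frac t2 .
\]
Then $\omega=-(\log\Phi)''(y)$ lies in $(0,1)$, and it is a decreasing function of $y$ \cite{Sam}. The concave function $x\mapsto\log\Phi(x-\kappa)-x^2/2$ is maximal at $x=\lambda$, where it equals $\Sigma(\kappa)-\log2$. Also
\[
\frac{dy}{d\kappa}=-\frac1{1+\omega},\qquad \frac{d\lambda}{d\kappa}=\frac{\omega}{1+\omega},\qquad \Sigma'(\kappa)=-\lambda .
\]
So $\Sigma$ is concave and strictly decreasing. Its zero is $\kappa^*\approx0.3513$.

For $\kappa\in[0,\kappa^*]$ we have $y>0$, and we define
\[
\gamma=\lambda+i\sqrt\eta,\qquad \mu_k=\gamma^k+\bar\gamma^k .
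\]
Note that $|\gamma|^2=\omega<1$. With primes referring to a second threshold $\kappa'$, let
\begin{equation}\label{Gamma}
\Gamma(\kappa,\kappa')=\sum_{k\ge2}\frac{\mu_k\mu_k'}{2k}=-\log\big|(1-\gamma\gamma')(1-\gamma\bar\gamma')\big|-2\lambda\lambda' .
\end{equation}
We write $\Gamma=\Gamma(\kappa,\kappa)$, so that $e^\Gamma=e^{-2t}/((1-\omega)|1-\gamma^2|)$.

\subsection{Chaos expansion}

Let $H_j$ be the monic Hermite polynomials. A multi-index $\alpha=(\alpha_{ij})_{i<j}$ is a multigraph on $\{1,\dots,n\}$. The polynomials $H_\alpha=\prod_{i<j}H_{\alpha_{ij}}(J_{ij})$ are orthogonal, with $\E H_\alpha^2=\alpha!$. Those with $q$ edges span the $q$-th Wiener chaos.

For a cycle $c$ of length $k\ge3$ in the complete graph, put $J_c=\prod_{e\in c}J_e$. A cycle of length $2$ is a doubled edge $e$, and for it we put $J_c=(J_e^2-1)/2$. Define
\[
C_k=n^{-k/2}\sum_{c\text{ of length }k}J_c,\qquad k\ge2 .
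\]
Then $C_k$ lies in the $k$-th chaos, and $C_2$ is the centred and rescaled squared norm of $J$.

Let $\m=(m_2,m_3,\dots)$ be a finitely supported sequence of nonnegative integers, and let $|\m|=\sum_k km_k$. Put
\[
D_\m=n^{-|\m|/2}\sum_{\mathcal C}\prod_{c\in\mathcal C}J_c ,
\]
where $\mathcal C$ runs over the sets of vertex-disjoint cycles with $m_k$ cycles of length $k$ for each $k$. Finally, let
\[
z_\m=\prod_k\frac1{m_k!\,(2k)^{m_k}},\qquad Q_\m(\xi)=\prod_k\frac{H_{m_k}(\xi_k)}{m_k!\,(2k)^{m_k/2}},\qquad \mu^\m=\prod_k\mu_k^{m_k}.
\]
The next lemma is essentially known (cf.\ \cite{ALR,Ban}). A short proof is in Appendix \ref{app}.

\begin{lemma}\label{cycles}
The sequence $\xi^{(n)}=(\sqrt{2k}\,C_k)_{k\ge2}$ converges, with all mixed moments, to a sequence $\xi=(\xi_k)_{k\ge2}$ of independent standard Gaussians. The $D_\m$ are orthogonal, $\E D_\m^2\to z_\m$, and $D_\m-Q_\m(\xi^{(n)})\to0$ in $L^2$.
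\end{lemma}

Our limits will be the lognormal variables
\begin{equation}\label{W}
W(\kappa)=\exp\Big(\sum_{k\ge2}\frac{\mu_k}{\sqrt{2k}}\,\xi_k-\frac\Gamma2\Big)=\sum_\m\mu^\m Q_\m(\xi).
\end{equation}
The second equality is the generating function of the Hermite polynomials. The series converges in $L^2$, and $\sum_\m z_\m(\mu^\m)^2=e^\Gamma$.

\section{Main results}

\subsection{The limit law and the correlation structure}

\begin{theorem}\label{main}
Let $\kappa_n\to\kappa\in[0,\kappa^*]$, with $n(\kappa^*-\kappa_n)\to+\infty$. Then
\[
\E X_n(\kappa_n)\sim\frac{e^\eta}{\sqrt{1+\omega}}\,e^{n\Sigma(\kappa_n)},\qquad
\frac{X_n(\kappa_n)}{\E X_n(\kappa_n)}\longrightarrow W(\kappa)
\]
in distribution, and the second moments of the ratio converge to $e^\Gamma$. The convergence holds jointly for finitely many such sequences, and jointly with $\xi^{(n)}\to\xi$.
\end{theorem}

\begin{example}
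For $\kappa=0$ we have $y=\lambda\approx0.50605$ and $\Sigma(0)\approx0.19923$. The prefactor of the mean is about $1.0505$. The logarithm of the number of local optima, minus the logarithm of its mean, converges to a Gaussian with mean $-\Gamma/2$ and variance
\[
\Gamma=-2t-\log(1-2t)-\tfrac12\log(1+4t^2)\approx0.089 .
\]
\end{example}

Write $L_n(\kappa)=X_n(\kappa)/\E X_n(\kappa)$. As in \cite{CMMR}, the partial correlation of two variables given the norm is the correlation of their residuals after linear regression on $C_2$.

\begin{theorem}\label{corr}
For $\kappa,\kappa'\in[0,\kappa^*)$ and $k\ge2$,
\[
\Cov(L_n(\kappa),L_n(\kappa'))\to e^{\Gamma(\kappa,\kappa')}-1,\qquad \Cov(L_n(\kappa),C_k)\to\frac{\mu_k}{2k}.
\]
The covariance of the residuals tends to $e^{\Gamma(\kappa,\kappa')}-1-\kappa\kappa'\lambda\lambda'$. If $\kappa\ne\kappa'$, the limits of the correlation and of the partial correlation both have modulus less than one.
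\end{theorem}

\subsubsection{Discussion}

The limiting covariances are collected in the following symmetric matrix, in which $k\ge3$.
\[
\begin{array}{c|cccc}
 &L_n(0)&L_n(\kappa)&C_2&C_k\\ \hline
L_n(0)&e^{\Gamma(0,0)}-1&&&\\
L_n(\kappa)&e^{\Gamma(0,\kappa)}-1&e^{\Gamma(\kappa,\kappa)}-1&&\\
C_2&0&\kappa\lambda/2&1/4&\\
C_k&\mu_k(0)/(2k)&\mu_k(\kappa)/(2k)&0&1/(2k)
\end{array}
\]

\begin{remark}
Since $\mu_2=2(t-\eta)=2\kappa\lambda$, the second chaos vanishes exactly at $\kappa=0$. This is the analogue of Berry's cancellation, and it has the same cause: $X_n(0)$ is unchanged when $J$ is rescaled. In fact $\mu_k(0)=2(\sqrt2\lambda)^k\cos(k\pi/4)$, so the cycles of every length $k\equiv2\pmod4$ drop out.
\end{remark}

\begin{remark}
In contrast with \cite{CMMR}, there are no resonant pairs. On the other hand, each count is asymptotically a function of the cycle variables. Its logarithm fluctuates as $2\,\mathrm{Re}\sum_k\gamma^kC_k$. This is the series that describes the high-temperature free energy in \cite{ALR}, evaluated at the complex inverse temperature $\gamma$.
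\end{remark}

\subsection{The critical window}

In the next statement all constants are evaluated at $\kappa^*$. There $\lambda\approx0.6296$ and $\Gamma\approx0.116$. Put $\nu_0=e^\eta/(2\sqrt{1+\omega})\approx0.475$.

\begin{theorem}\label{window}
For $x\in\R$, the variable $\frac12X_n(\kappa^*+x/n)$ converges in distribution to a mixed Poisson variable with random mean $\nu_0e^{-\lambda x}W(\kappa^*)$. Consequently
\[
\lambda n(K_n-\kappa^*)\longrightarrow\mathcal G+\sqrt\Gamma\,\mathcal N-\frac\Gamma2+\log\nu_0
\]
in distribution, where $\P(\mathcal G\le x)=\exp(-e^{-x})$ and $\mathcal N$ is an independent standard Gaussian.
\end{theorem}

\begin{remark}
The proofs use the Gaussian law of the couplings. We do not treat $\pm1$ couplings, or counts restricted to a prescribed energy.
\end{remark}

\subsection{Plan of the paper}

Section \ref{proj} computes the chaos projections on unions of cycles. Section \ref{second} computes the second moment. The two are compared in Section \ref{struct}, which proves Theorems \ref{main} and \ref{corr}. Theorem \ref{window} is proved in Section \ref{crit}. Appendix \ref{app} contains the proofs of the auxiliary lemmas, including the variational inequality.

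\section{The Chaos Projections}\label{proj}

For use in Section \ref{crit}, we work with a slightly smoothed count. Fix $T\ge0$. The letters $g,\zeta,\zeta',\zeta_i,\zeta_i'$ denote independent standard Gaussians, independent of $J$. Put
\[
I_\sigma=\P\big(h_i(\sigma)+T\zeta_i/n\ge\kappa\text{ for all }i\ \big|\ J\big),\qquad X=\sum_\sigma I_\sigma,\qquad L_n=\frac X{\E X}.
\]
For $T=0$ we have $X=X_n(\kappa)$. In Sections \ref{proj}--\ref{struct}, $\kappa=\kappa_n$ is any sequence with a limit in $[0,\kappa^*]$. Constants are evaluated at $\kappa_n$ inside asymptotic formulas, and at the limit in limiting expressions.

The substitution $J_{ij}\mapsto\sigma_i\sigma_jJ_{ij}$ preserves the law of $J$ and turns $I_\one$ into $I_\sigma$, where $\one=(1,\dots,1)$. Hence $P_n=\E I_\sigma$ does not depend on $\sigma$. The vector $(h_i(\one))_i$ has covariance $(1-2/n)I+\one\one^\top/n$. Therefore
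\begin{equation}\label{Pn}
P_n=\E\,\Phi(Z)^n,\qquad Z=\frac{g/\sqrt n-\kappa}{\varsigma},\qquad \varsigma^2=1-\frac2n+\frac{T^2}{n^2}.
\end{equation}
We use Laplace's method in the following form, proved in Appendix \ref{app}.

\begin{lemma}\label{laplace}
Let $G_n$ be smooth concave functions on $\R$. Let $x_n$ be the maximiser of $G_n(x)-x^2/2$ and $F_n$ the maximum. Then $\E e^{nG_n(g/\sqrt n)}\le e^{nF_n}$.

If moreover $G_n\to G$ in $C^2_{\rm loc}$, then $x_n$ converges to the maximiser $x_0$ of $G(x)-x^2/2$, and
\[
\E e^{nG_n(g/\sqrt n)}\sim(1-G''(x_0))^{-1/2}e^{nF_n}.
\]
Under the measure tilted by $e^{nG_n(g/\sqrt n)}$, the variable $g-\sqrt n\,x_n$ has density at most $Ce^{-u^2/2}$.
\end{lemma}

We also use three standard facts on log-concavity \cite{SW}. Marginals and convolutions of log-concave functions are log-concave (Pr\'ekopa's theorem). A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation. Log-concave densities that converge weakly to a Gaussian law converge pointwise.

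\begin{lemma}\label{first}
We have
\[
\E X=2^nP_n\sim\frac{e^{\eta+n\Sigma(\kappa)}}{\sqrt{1+\omega}},\qquad \E I_\sigma^2\sim e^{-\lambda T/\sqrt\pi}P_n,\qquad \E\,\Phi(Z)^{n-1}=O(P_n).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{laplace} to $G_n(x)=\log\Phi((x-\kappa)/\varsigma)$. Since $1/\varsigma=1+1/n+O(n^{-2})$, the maximum is $\Sigma(\kappa)-\log2+y\lambda/n+O(n^{-2})$. This gives the first claim. The third follows on replacing $G_n$ by $(1-1/n)G_n$.

For the second, $\E I_\sigma^2$ is the probability that $h_i(\sigma)+T\min(\zeta_i,\zeta_i')/n\ge\kappa$ for all $i$. The corresponding $G_n$ is concave by Pr\'ekopa's theorem. As $\E\min(\zeta,\zeta')=-1/\sqrt\pi$, its maximum is lower than the previous one by $\lambda T/(n\sqrt\pi)+O(n^{-2})$.
\end{proof}

\begin{proposition}\label{coef}
For every $\m$, $\E[L_nD_\m]\to z_\m\mu^\m$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be a set of cycles occurring in $D_\m$, and let $\alpha$ be its multigraph. Then $\prod_{c\in\mathcal C}J_c=H_\alpha/\alpha!$. All degrees of $\alpha$ are even, so $H_\alpha$ is invariant under $J_{ij}\mapsto\sigma_i\sigma_jJ_{ij}$. Hence $\E[L_nH_\alpha]=\E[I_\one H_\alpha]/P_n$.

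By Gaussian integration by parts, $\E[I_\one H_\alpha]$ is the derivative $\partial^\alpha_\varepsilon$ at $\varepsilon=0$ of
\[
\E I_\one(J+\varepsilon)=\E\prod_i\Phi\Big(Z+\frac1{\varsigma\sqrt n}\sum_{j\ne i}\varepsilon_{ij}\Big).
\]
The derivative in $\varepsilon_{ij}$ falls on the factor $i$ or on the factor $j$. We record the choice by orienting the edge towards that vertex. With $w_d=\Phi^{(d)}/\Phi$, this gives
\[
\E[L_nH_\alpha]=(\varsigma\sqrt n)^{-|\m|}\;\widetilde\E\sum_{\text{orientations}}\ \prod_iw_{\mathrm{indegree}(i)}(Z),
\]
where $\widetilde\E$ refers to the measure tilted by $\Phi(Z)^n$. The $w_d$ grow polynomially. By Lemma \ref{laplace}, we may therefore replace $Z$ by $y$ with an error $o(1)$ in the expectation.

Now $w_0(y)=1$, $w_1(y)=\lambda$ and $w_2(y)=-\eta$. The sum over orientations factors over the cycles. A cycle of length $k\ge2$ contributes
\[
\mathrm{tr}\begin{pmatrix}\lambda&-\eta\\1&\lambda\end{pmatrix}^{k}=\gamma^k+\bar\gamma^k=\mu_k .
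\]
Thus $\E[L_nH_\alpha]=(\mu^\m+o(1))n^{-|\m|/2}$, and by symmetry the value is the same for every $\mathcal C$. Summing over $\mathcal C$ gives $\E[L_nD_\m]=(\mu^\m+o(1))\E D_\m^2$.
\end{proof}

\section{The Second Moment}\label{second}

For $|r|<1$, let $\Phi_2(z;r)$ be the probability that two standard Gaussians with correlation $r$ are both at most $z$. For $|q|<1$ put $a_\pm=(1\pm q)/2$. Then
\begin{equation}\label{cone}
\Phi_2(z;\pm q)=\P\big(\sqrt{a_\pm}\,\zeta+z\ge\sqrt{a_\mp}\,|\zeta'|\big),
\end{equation}
which is log-concave in $z$. We recall the classical formulas
\begin{equation}\label{plackett}
\partial_r\Phi_2(z;r)=\frac{e^{-z^2/(1+r)}}{2\pi\sqrt{1-r^2}},\qquad \partial_z\Phi_2(z;r)=2\varphi(z)\,\Phi\Big(z\sqrt{\tfrac{1-r}{1+r}}\Big).
\end{equation}
Define $\Ent(q)=-\sum_\pm a_\pm\log a_\pm$ and
\[
f_\pm=\max_x\Big(a_\pm\log\Phi_2(x-\kappa;\pm q)-\frac{x^2}2\Big),\qquad \Psi_\kappa(q)=\log2+\Ent(q)+f_++f_--2\Sigma(\kappa).
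\]
The following inequality is proved in Appendix \ref{app}.

\begin{lemma}\label{overlap}
For $\kappa\in[-0.005,0.355]$ and $|q|<1$ we have $\Psi_\kappa(q)\le-0.003\,q^2$.
\end{lemma}

The overlap of two configurations is $q=n^{-1}\sum_i\sigma_i\sigma_i'$. We call a pair \emph{correlated} if $n^{-1/2}\log n<|q|<1$.

\begin{proposition}\label{mom}
We have
\[
\E L_n^2=e^\Gamma+o(1)+(2+o(1))\,\frac{e^{-\lambda T/\sqrt\pi}}{\E X}.
\]
The correlated pairs contribute $O(n^3e^{-0.003\log^2n})$ to $\E L_n^2$.
\end{proposition}

\begin{proof}
The pairs $\sigma'=\pm\sigma$ give the last term, by Lemma \ref{first}. The remaining pairs give
\begin{equation}\label{sum}
\sum_{|q|<1}2^{-n}\binom n{na_+}\frac{P(q)}{P_n^2},
\end{equation}
where $P(q)=\E[I_\one I_{\sigma'}]$ for any $\sigma'$ having overlap $q$ with $\one$.

\smallskip\noindent\emph{Step 1: decoupling.}
Let $A_\pm=\{i:\sigma_i'=\pm1\}$ and $n_\pm=|A_\pm|=na_\pm$. For $i\in A_\pm$ put
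\[
u_i=\frac1{\sqrt n}\sum_{j\in A_\pm\setminus\{i\}}J_{ij},\qquad v_i=\frac1{\sqrt n}\sum_{j\in A_\mp}J_{ij}.
\]
Then $h_i(\one)=u_i+v_i$ and $h_i(\sigma')=u_i-v_i$. With $\epsilon=T/(\sqrt2\,n)$, it follows that $P(q)=\P(E_+\cap E_-)$, where
\[
E_\pm=\{u_i+\epsilon\zeta_i\ge|v_i+\epsilon\zeta_i'|+\kappa\text{ for all }i\in A_\pm\}.
\]
The vectors $(u_i)_{A_+}$, $(u_i)_{A_-}$ and $v$ are independent. On $A_\pm$, the covariance of $u$ is $(a_\pm-2/n)I+\one\one^\top/n$, and the $v_i$ are independent with variance $a_\mp$. For $i\in A_+$ and $j\in A_-$ we have $\Cov(v_i,v_j)=1/n$. So the two blocks of $v$ are conditionally independent given the standard Gaussian
\[
S=(na_+a_-)^{-1/2}\sum_{i\in A_+}v_i=(na_+a_-)^{-1/2}\sum_{i\in A_-}v_i .
\]
Hence
\begin{equation}\label{dec}
P(q)=\int p_+(s)p_-(s)\varphi(s)\,ds,\qquad p_\pm(s)=\P(E_\pm\mid S=s).
\end{equation}

Conditioning on $S=s$ instead of $S=0$ shifts every $v_i$, $i\in A_\pm$, by $s\sqrt{a_\mp/n_\pm}$. The function $p_\pm$ is even, and it is log-concave by Pr\'ekopa's theorem. So it is maximal at $0$. For $|s|\le1/n$ the shift is at most $1/n$. Let $E_\pm'$ be the event $E_\pm$ with $\kappa$ replaced by $\kappa-1/n$. Averaging over $|s|\le1/n$ gives
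\begin{equation}\label{shift}
\sup_sp_\pm(s)=p_\pm(0)\le Cn\,\P(E_\pm').
\end{equation}

\smallskip\noindent\emph{Step 2: correlated pairs.}
We claim that $\P(E_\pm)\le6e^{nf_\pm}$ for large $n$. Deleting $\epsilon\zeta_i'$ can only increase the probability. Next replace $(u_i+\epsilon\zeta_i)_{A_\pm}$ by a Gaussian vector with covariance $a_\pm I+\one\one^\top/n$.
\begin{itemize}
\item If $n_\pm\ge3$, this costs at most the density ratio $(n_\pm/(n_\pm-2))^{n_\pm/2}\le3^{3/2}$.
\item If $n_\pm\le2$, it costs at most a factor $4$. Indeed, the new vector is the old one plus independent noise, which is nonnegative with probability at least $1/4$.
\end{itemize}
By \eqref{cone}, the resulting probability is $\E\,\Phi_2(g/\sqrt n-\kappa;\pm q)^{n_\pm}$. This is at most $e^{nf_\pm}$ by Lemma \ref{laplace}, which proves the claim.

Apply the claim to $E'_\pm$. By \eqref{dec}, \eqref{shift}, Lemma \ref{first} and $\binom n{na_+}\le e^{n\Ent(q)}$, each term of \eqref{sum} is at most $Cn^2\exp(n\Psi_{\kappa-1/n}(q))$. Lemma \ref{overlap} now gives the stated bound for correlated pairs.

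\smallskip\noindent\emph{Step 3: the sum $S$ for nearly orthogonal pairs.}
Let $q=q_n$ be any sequence with $|q|\le n^{-1/2}\log n$. On $A_\pm$, write $u_i$ as a common term $x=g/\sqrt n$ plus independent Gaussians of variance $a_\pm-2/n$. Given $x$, the constraints defining $E_\pm$ are independent, and each has probability
\[
\pi_\pm(x)=\Phi_2\Big(\frac{x-\kappa}\varsigma;\ \frac{\pm q-2/n}{\varsigma^2}\Big).
\]
By Bayes' formula,
\[
\P(E_\pm\mid x,S=s)=\pi_\pm(x)^{n_\pm}\,\frac{\ell_\pm(x,s)}{\varphi(s)},
\]
where $\ell_\pm(x,\cdot)$ is the density of $S$ given $x$ and $E_\pm$. The argument for \eqref{shift} also applies conditionally on $x$. It shows that $\ell_\pm(x,s)/\varphi(s)$ is maximal at $s=0$, and that the probability above is at most $Cn\,\pi_\pm(x+1/n)^{n_\pm}$. By Lemma \ref{laplace}, the range $|x-\lambda|>1$ is therefore negligible, uniformly in $s$.

Given $x$ and $E_\pm$, the $v_i$ with $i\in A_\pm$ are independent, identically distributed, symmetric and log-concave. For $|x-\lambda|\le1$ their variance is bounded below, so $\ell_\pm(x,0)$ is bounded. As $n\to\infty$ and $x\to\lambda$, their law converges, with all moments, to that of $(\zeta-\zeta')/2$ conditioned on $\zeta,\zeta'\ge-y$. This law has variance $(1-\omega)/2$. By the central limit theorem and log-concavity, $\ell_\pm(x,s)$ tends to the centred Gaussian density $\ell(s)$ of variance $1-\omega$.

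Since $\int\ell^2/\varphi=(1-\omega^2)^{-1/2}$, dominated convergence in \eqref{dec} and Lemma \ref{laplace} give
\begin{equation}\label{Pq}
P(q)\sim\frac{e^{n(F_++F_-)}}{(1+\omega)\sqrt{1-\omega^2}},\qquad F_\pm=\max_x\Big(a_\pm\log\pi_\pm(x)-\frac{x^2}2\Big).
\end{equation}

\smallskip\noindent\emph{Step 4: the exponent.}
The maxima $F_\pm$ are smooth functions of $(q,1/n)$ near $(0,0)$. By \eqref{plackett},
\[
\log\Phi_2(z;r)=2\log\Phi(z)+r\,w_1(z)^2+\frac{r^2}2\big(z^2w_1(z)^2-w_1(z)^4\big)+O(r^3).
\]
At $x=\lambda$, the two functions maximised in \eqref{Pq} therefore add up to
\[
2(\Sigma(\kappa)-\log2)+\frac{2\eta-2t}n+q^2\Big(t+\frac{\eta^2-t^2}2\Big)+O\Big(|q|^3+\frac{|q|}n+\frac1{n^2}\Big).
\]
At the same point their first derivatives are $\pm q\lambda(1-\omega)+O(q^2+1/n)$. Their second derivatives are $-(1+\omega)+O(|q|+1/n)$. So maximising adds $q^2t(1-\omega)^2/(1+\omega)$, up to the same error. With Lemma \ref{first} we obtain
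\[
\frac{P(q)}{P_n^2}\sim\frac{e^{-2t}}{\sqrt{1-\omega^2}}\,e^{\varrho nq^2},\qquad \varrho=t+\frac{\eta^2-t^2}2+\frac{t(1-\omega)^2}{1+\omega}.
\]
This is uniform in $|q|\le n^{-1/2}\log n$, because the sequence $q_n$ was arbitrary.

Using $\eta=\omega-t$ and $|1-\gamma^2|^2=(1+\omega)^2-4t$, we find
\[
1-2\varrho=\frac{(1-\omega)\,|1-\gamma^2|^2}{1+\omega}>0 .
\]
By the local limit theorem for the binomial law, the nearly orthogonal part of \eqref{sum} tends to
\[
\frac{e^{-2t}}{\sqrt{(1-\omega^2)(1-2\varrho)}}=\frac{e^{-2t}}{(1-\omega)|1-\gamma^2|}=e^\Gamma. \qedhere
\]
\end{proof}

\section{The Limit Law and the Correlation Structure}\label{struct}

Put $\delta=\limsup_n2e^{-\lambda T/\sqrt\pi}/\E X$. Let $\mathcal M$ be a finite set of indices $\m$. By Lemma \ref{cycles} and Propositions \ref{coef} and \ref{mom},
\begin{equation}\label{bessel}
\limsup_n\E\Big(L_n-\sum_{\m\in\mathcal M}\mu^\m Q_\m(\xi^{(n)})\Big)^2\le\delta+e^\Gamma-\sum_{\m\in\mathcal M}z_\m(\mu^\m)^2 .
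\end{equation}
As $\mathcal M$ exhausts all indices, the right side decreases to $\delta$. In other words, the unions of disjoint cycles account for the whole second moment, apart from the diagonal term. By \eqref{W} and Lemma \ref{cycles}, it follows that
\begin{equation}\label{lip}
\limsup_n|\E f(L_n)-\E f(W(\kappa))|\le\sqrt\delta\qquad\text{for every $1$-Lipschitz function }f.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=0$. Lemma \ref{first} gives the mean. It tends to infinity because $n\Sigma(\kappa_n)\to\infty$. Hence $\delta=0$, and Proposition \ref{mom} gives the second moment.

By \eqref{bessel}, $L_n$ is arbitrarily close in $L^2$ to a fixed polynomial in $\xi^{(n)}$. By \eqref{W}, $W(\kappa)$ is arbitrarily close to the same polynomial in $\xi$. The same $\xi^{(n)}$ serves for all thresholds, so Lemma \ref{cycles} gives joint convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
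Joint convergence in law, together with convergence of second moments, implies convergence of covariances. By \eqref{W},
\[
\E[W(\kappa)W(\kappa')]=e^{\Gamma(\kappa,\kappa')},\qquad \E[W(\kappa)\xi_k]=\frac{\mu_k}{\sqrt{2k}}.
\]
Regression on $\xi_2$ removes $\mu_2\mu_2'/4=\kappa\kappa'\lambda\lambda'$ from the covariance.

Suppose that the limiting correlation, or partial correlation, has modulus one. Then a nontrivial linear combination of $W(\kappa)$ and $W(\kappa')$ is an affine function of $\xi_2$. Taking its covariance with $\xi_k$ shows that $(\mu_k)_{k\ge3}$ and $(\mu_k')_{k\ge3}$ are linearly dependent. For $\kappa\ne\kappa'$ this is impossible by the Vandermonde determinant, since $\gamma,\bar\gamma,\gamma',\bar\gamma'$ are distinct and nonzero.
\end{proof}

\section{The Critical Window}\label{crit}

\begin{proof}[Proof of Theorem \ref{window}]
In this proof $\sigma$ and $-\sigma$ are identified. Fix $x\in\R$ and $T>0$, and put $\nu=\nu_0e^{-\lambda x}$. Let $J'$ be an independent copy of $J$, with fields $h_i'(\sigma)$. Put
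\[
\epsilon=\frac Tn,\qquad \kappa_n=\Big(\kappa^*+\frac xn\Big)\sqrt{1+\epsilon^2},\qquad Y=\#\{\sigma:\ h_i(\sigma)+\epsilon h_i'(\sigma)\ge\kappa_n\text{ for all }i\}.
\]
Then $Y$ has the law of $\frac12X_n(\kappa^*+x/n)$, and $\E Y\to\nu$ by Lemma \ref{first}. We show that, given $J$, it is close to a sum of independent Bernoulli variables.

\smallskip\noindent\emph{Step 1: few constraints matter.}
Let $r_n=(\log n)^{2/3}$. Call $\sigma$ a \emph{candidate} if $\min_ih_i(\sigma)\ge\kappa_n-r_n/n$. Let $\mathcal P$ be the set of pairs $(\sigma,i)$ such that $\sigma$ is a candidate and $h_i(\sigma)<\kappa_n+r_n/n$.

By Lemma \ref{first}, applied without smoothing, the expected number of candidates is $e^{O(r_n)}=n^{o(1)}$. Conditioning on $g$ as in \eqref{Pn}, and using the last claim of that lemma, shows that $\E|\mathcal P|$ is at most $O(r_n)$ times this number. By Proposition \ref{mom}, the expected number of correlated pairs of candidates tends to zero. So, with probability tending to one:
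\begin{itemize}
\item there are at most $n^{1/10}$ candidates, and $|\mathcal P|\le n^{1/10}$;
\item distinct candidates have overlap $|q|\le n^{-1/2}\log n$.
\end{itemize}

Gaussian tails at distance $r_n/(2T)$ are smaller than any power of $n$. Hence, with probability tending to one, every candidate satisfies all constraints in $Y$ that are not indexed by $\mathcal P$.

Moreover, with probability tending to one, every $\sigma$ counted by $Y$ is a candidate. To see this, write $J=(J+\epsilon J')/(1+\epsilon^2)+J''$. Here $J''$ is independent of $J+\epsilon J'$, and its entries have variance at most $\epsilon^2$. If a counted $\sigma$ is not a candidate, one of its $n$ fields in $J''$ is below $-r_n/(2n)$. The expected number of such $\sigma$ is at most $n\,\Phi(-r_n/(2T))\,\E Y\to0$.

\smallskip\noindent\emph{Step 2: independence.}
Condition on a matrix $J$ with the two properties listed in Step 1. The Gaussian vector $(h_i'(\sigma))_{(\sigma,i)\in\mathcal P}$ has dimension at most $n^{1/10}$. Its covariance differs from the identity by entries of size $O(n^{-1/2}\log n)$. The Frobenius norm of the difference thus tends to zero. So the vector is within $o(1)$, in total variation, of a vector of independent standard Gaussians.

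Let $\zeta_i(\sigma)$ be independent standard Gaussians for all $i$ and $\sigma$. Define $\widetilde Y$ like $Y$, with $\zeta_i(\sigma)$ in place of $h_i'(\sigma)$. As before, the constraints of candidates outside $\mathcal P$ may be ignored. The expected number of non-candidates counted by $\widetilde Y$ is at most
\[
2^n\,n\,\Phi(-r_n/T)\,\E\,\Phi(Z)^{n-1}\to0,
\]
by Lemma \ref{first}. Hence the total variation distance between the laws of $Y$ and $\widetilde Y$ tends to zero.

\smallskip\noindent\emph{Step 3: conclusion.}
Given $J$, the variable $\widetilde Y$ is a sum of independent Bernoulli variables with means $I_\sigma$. These are the smoothed indicators of Section \ref{proj} at threshold $\kappa_n$. By Le Cam's inequality, the conditional law of $\widetilde Y$ is within $\sum_\sigma I_\sigma^2$, in total variation, of the Poisson law with mean $\sum_\sigma I_\sigma$. By Lemma \ref{first},
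\[
\E\sum_\sigma I_\sigma^2\to\nu e^{-\lambda T/\sqrt\pi},\qquad \sum_\sigma I_\sigma=(\nu+o(1))L_n .
\]
In \eqref{lip} we have $\delta=\nu^{-1}e^{-\lambda T/\sqrt\pi}$. The function $\mathsf p_j(z)=e^{-z}z^j/j!$ is $1$-Lipschitz on $[0,\infty)$. Therefore
\[
\limsup_n\big|\P(Y=j)-\E\,\mathsf p_j(\nu W(\kappa^*))\big|\le\nu e^{-\lambda T/\sqrt\pi}+\nu\sqrt\delta .
\]
The law of $Y$ does not depend on $T$. Letting $T\to\infty$ proves the first assertion. The case $j=0$ reads
\[
\P\big(n(K_n-\kappa^*)<x\big)\to\E\exp\big(-\nu_0e^{-\lambda x}W(\kappa^*)\big),
\]
which is the second.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{cycles}]
Counting cycles gives $\E C_k^2\to1/(2k)$ and $\E D_\m^2\to z_\m$. Different $\m$ involve different multigraphs, so the $D_\m$ are orthogonal.

Expand $\E[C_{k_1}\cdots C_{k_r}]$ over $r$-tuples of cycles. A term vanishes unless every edge that occurs lies on at least two of the cycles. In that case so does every vertex, and there are at most $\frac12\sum_jk_j$ vertices. Only the case of equality survives the normalisation. In that case every vertex lies on exactly two cycles. Consecutive edges of a cycle are then shared with the same partner, so the cycles coincide in vertex-disjoint pairs. This yields the Gaussian moments.

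In particular $\E Q_\m(\xi^{(n)})^2\to z_\m$. The polynomial $Q_\m(\xi^{(n)})$ equals $\prod_kC_k^{m_k}/m_k!$ up to terms of degree less than $|\m|$. This product is $D_\m$ plus products of cycles of which at least two meet. The top chaos component of such a product is a multiple of some $H_\alpha$ with a vertex of degree at least $4$. It is therefore orthogonal to $D_\m$. Hence $\E[Q_\m(\xi^{(n)})D_\m]=\E D_\m^2$, and $\E(Q_\m(\xi^{(n)})-D_\m)^2\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
At $x=x_n+u/\sqrt n$, concavity of $G_n$ gives $n(G_n(x)-x^2/2-F_n)\le-u^2/2$. This proves the upper bound. Under the convergence hypothesis, $x_n\to x_0$ by strong concavity, and the left side tends to $-(1-G''(x_0))u^2/2$. Dominated convergence gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
By symmetry we may assume $0\le q<1$. We prove the inequality for $0.275\le y\le0.51$. The values at the endpoints, rounded to five decimals, are as follows.
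\[
\begin{array}{c|ccccc}
y&\Phi(y)&\kappa&t&\omega&\Sigma\\ \hline
0.275&0.60834&0.35645&0.39873&0.57238&-0.00324\\
0.51&0.69497&-0.00596&0.25405&0.51111&0.20224
\end{array}
\]
So this range contains the stated one. By monotonicity, throughout the range
\begin{equation}\label{range}
\Phi(y)\ge0.6,\qquad \tfrac14\le t\le\tfrac25,\qquad 0.51\le\omega\le0.573,\qquad \eta\le0.573-t .
\end{equation}

\smallskip\noindent\emph{Step 1: tangent bounds.}
Put $\bar q=\sqrt{1-q^2}$ and $\tau=\sqrt{(1-q)/(1+q)}$. By \eqref{plackett},
\begin{equation}\label{R}
R_\pm:=\frac{\Phi_2(y;\pm q)}{\Phi(y)^2}=1\pm t\int_0^q\exp\Big(\frac{\pm y^2s}{1\pm s}\Big)\frac{ds}{\sqrt{1-s^2}} .
\end{equation}
In particular $R_+\ge1+t\arcsin q$ and $1\ge R_-\ge1-t\arcsin q$. Also by \eqref{plackett},
\[
a_\pm\,\partial_z\log\Phi_2(y;\pm q)=\lambda\chi_\pm,\qquad \chi_\pm:=\frac{(1\pm q)\,\Phi(y\tau^{\pm1})}{\Phi(y)R_\pm}.
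\]
Bounding the concave function $\log\Phi_2(\cdot\,;\pm q)$ by its tangent at $y$ gives
\begin{equation}\label{tangent}
f_\pm\le a_\pm\log\Phi_2(y;\pm q)-\frac t2+\frac t2(\chi_\pm-1)^2 .
\end{equation}

We claim that
\begin{equation}\label{chi}
0\le R_+(\chi_+-1)\le q-\omega\arcsin q .
\end{equation}
The function $\Phi$ is concave on $[0,\infty)$, and $(1+q)\tau=\bar q$. Comparing $\Phi(y\tau)$ with the chord over $[0,y]$ and with the tangent at $y$, we get
\[
\frac{1+q}{2\Phi(y)}+\Big(1-\frac1{2\Phi(y)}\Big)\bar q\ \le\ R_+\chi_+\ \le\ 1+q-\eta(1+q-\bar q).
\]
The left side is concave in $q$, while $R_+$ is convex. Both equal $1$ at $q=0$ and $1/\Phi(y)$ at $q=1$. This gives the lower bound in \eqref{chi}. The upper bound follows from $1+q-\bar q\ge\arcsin q$ and $R_+\ge1+t\arcsin q$.

\smallskip\noindent\emph{Step 2: the range $q\le3/5$.}
Here $\arcsin q\le1.0726\,q$. Put $d_\pm=(1\pm q)/R_\pm-1$. By \eqref{tangent},
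\[
-\Psi_\kappa(q)\ge\sum_\pm\Big(a_\pm\log(1+d_\pm)-\frac t2(\chi_\pm-1)^2\Big).
\]
We have $a_\pm=R_\pm(1+d_\pm)/2$. Apply the elementary inequality $(1+d)\log(1+d)\ge d+3d^2/(6+2d)$, valid for $d\ge-1$. It gives
\begin{equation}\label{three}
-\Psi_\kappa(q)\ge\sum_\pm\Big(\beta_\pm d_\pm^2-\frac t2(\chi_\pm-1)^2\Big)-\Big(\frac{R_++R_-}2-1\Big),
\end{equation}
where
\[
\beta_\pm=\frac{3R_\pm^2}{4(2R_\pm+1\pm q)} .
\]
Note that $\beta_\pm$ increases with $R_\pm$. We estimate the three terms of \eqref{three} in turn.

\emph{The term with sign $+$.} From $R_+\ge1+q/4$ we get $\beta_+\ge1/4$. The function $te^{3y^2/8}=e^{-5y^2/8}/(2\pi\Phi(y)^2)$ decreases in $y$, so it is at most $0.41021$. By \eqref{R}, $R_+\le1+0.44q$. Hence $R_+d_+\ge0.56q$ and $R_+^2\le1.6$. By \eqref{chi}, $0\le R_+(\chi_+-1)\le0.49q$. So this term is at least
\[
\frac{q^2}{R_+^2}\Big(\frac{0.56^2}4-\frac{0.49^2\,t}2\Big)\ge(0.049-0.0751\,t)\,q^2 .
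\]

\emph{The term with sign $-$.} We have $R_-\ge1-1.073\,tq\ge1-0.43q$. Therefore
\[
\beta_-\ge\frac{3(1-0.43q)^2}{4(3-1.86q)}\ge0.219 .
\]
The last inequality says that $0.372-0.95064q+0.5547q^2\ge0$. This quadratic decreases on $[0,3/5]$ and is positive at $3/5$. Next, by the tangent to $\Phi$ at $y$,
\[
1-q\le R_-\chi_-\le1-q+\eta(\bar q-1+q)\le1-(1-\eta)q\le R_- .
\]
Thus $0\le1-\chi_-\le|d_-|$. Also $|d_-|\ge R_--1+q\ge(1-1.073\,t)q$. So this term is at least
\[
(0.219-t/2)(1-1.073\,t)^2q^2 .
\]

\emph{The last term.} With $w=y^2s/(1-s^2)$, the two exponentials in \eqref{R} differ by $2e^{-ws}\sinh w$. This is at most $2w$, because $\sinh w\le we^{w^2/6}$ and $w\le6s$. Hence
\[
\frac{R_++R_-}2-1\le\eta^2\Big(\frac1{\bar q}-1\Big)\le0.7\,(0.573-t)^2q^2 .
\]

Now put $u=0.4-t\in[0,0.15]$. The first two terms add up to at least $(0.0251+0.261u+0.634u^2)q^2$. The last is at most $(0.021+0.243u+0.7u^2)q^2$. Therefore $\Psi_\kappa(q)\le-0.004\,q^2$ for $q\le3/5$.

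\smallskip\noindent\emph{Step 3: the range $q\ge3/5$.}
Write $q=\cos2\theta$, so that $a_-=\sin^2\theta$ and $\tan\theta\le1/2$. By \eqref{chi} and \eqref{range},
\[
0\le R_+(\chi_+-1)\le q-\tfrac12\arcsin q\le\frac{\sqrt3}2-\frac\pi6 .
\]
Also $R_+\ge1+0.64\,t$. Since $t/(1+0.64\,t)^2$ increases on $[0,2/5]$, we obtain $\frac t2(\chi_+-1)^2\le0.015$. By \eqref{tangent},
\begin{equation}\label{fplus}
f_+\le a_+\log\Phi_2(y;q)-\frac t2+0.015 .
\end{equation}

For $f_-$ we compare with the point $x=\kappa$, where $\Phi_2(0;-q)=\theta/\pi$. By \eqref{plackett},
\[
a_-\,\partial_z\log\Phi_2(0;-q)=\sqrt{\frac\pi2}\,\frac{\sin^2\theta}\theta\le M:=0.541 .
\]
Here we used that $\sin^2\theta/\theta$ increases for $0<\theta\le\arctan\frac12$. There are two cases.
\begin{itemize}
\item For $x\ge\kappa$, the tangent at $0$ bounds the function defining $f_-$ by $a_-\log(\theta/\pi)+M^2/2-M\kappa$.
\item For $z\le0$, shifting $\zeta$ in \eqref{cone} gives $\Phi_2(z;-q)\le(\theta/\pi)e^{-z^2/(2a_-)}$. So for $x\le\kappa$ the function is at most $a_-\log(\theta/\pi)-\kappa^2/4$.
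\end{itemize}
Since $-\kappa^2/4\le0.175^2-0.175\kappa$, we conclude that
\begin{equation}\label{fminus}
f_-\le a_-\log\frac\theta\pi+m(\kappa),\qquad m(\kappa)=\max\Big(\frac{M^2}2-M\kappa,\ 0.175^2-0.175\kappa\Big).
\end{equation}

Integrating \eqref{plackett} from $q$ to $1$ gives
\[
\Phi_2(y;q)=\Phi(y)-\frac1\pi\int_0^\theta e^{-y^2/(2\cos^2\psi)}\,d\psi\le\Phi(y)-\frac\theta\pi+\frac{y^2}{4\pi}.
\]
By concavity of the logarithm,
\[
\Ent(q)+a_+\log\Phi_2(y;q)+a_-\log\frac\theta\pi\le\log\Big(\Phi_2(y;q)+\frac\theta\pi\Big)\le\log\Phi(y)+\frac{y^2}{2.4\,\pi}.
\]
Together with \eqref{fplus} and \eqref{fminus}, this yields
\[
\Psi_\kappa(q)\le-\Sigma(\kappa)+\frac{y^2}{2.4\,\pi}+0.015+m(\kappa).
\]
The right side is convex in $\kappa$. Indeed $-\Sigma$ and $m$ are convex, and $y$ is positive and convex because $\omega$ increases with $\kappa$. By the table, the right side is below $-0.0034$ at $y=0.275$ and below $-0.0031$ at $y=0.51$. Hence $\Psi_\kappa(q)\le-0.003$ for $q\ge3/5$, which completes the proof.
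\end{proof}

\end{document}
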